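\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}

\title{A Simpler Succinct Geometric Index for Point Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Chen, He, Maheshwari and Morin proved that once the $n$ vertices of a planar triangulation are stored in a suitable order, an index of $o(n)$ bits, built in $O(n)$ time, suffices for point location in $O(\lg n)$ time. We give a simpler proof. We partition the triangulation once, build an ordinary point location structure for each piece, and store these structures in the order of the points. They are read in place, by asking which piece a stored point belongs to. The proof needs no second level of partitioning, no succinct bit vectors and no encoding scheme for triangulations. It also reduces the size of the index to $O(n/2^{\sqrt{\lg n}})$ bits.
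\end{abstract}

\section{Introduction}

Planar point location asks for the face of a given subdivision that contains a query point. The classical solutions~\cite{kir,egs,st} answer a query in $O(\lg n)$ time,\footnote{Logarithms are to base $2$.} and they add $O(n)$ words to the coordinates of the $n$ vertices.

Several authors have reduced this overhead. Goodrich, Orletsky and Ramaiyer~\cite{gor} need only sublinear extra space when the adjacencies of a triangulation are already available. Implicit data structures~\cite{munro} keep their information in the order of the data, and Chan and Chen~\cite{cc} designed one for nearest neighbour search. Bose, Chen, He, Maheshwari and Morin~\cite{bchmm} introduced \emph{succinct geometric indexes}. Here the coordinates are kept in an array, in an order chosen during preprocessing, and everything else must fit in $o(n)$ bits. Their main theorem gives such an index for triangulations, with $O(\lg n)$ query time and $O(n)$ construction time.

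Their proof has to reconcile two demands. If the triangulation is cut into pieces of size $k$, then storing the boundaries costs $O((n/\sqrt{k})\lg n)$ bits, which calls for $k\gg\lg^2 n$. However, they encode a piece by the method of Denny and Sohler~\cite{ds} and decode all of it during a query, which calls for $k=O(\lg n)$. They therefore partition twice, give the vertices three kinds of labels, and translate between the labels with compressed rank/select structures. The later external-memory adaptation~\cite{dil} also has two levels, and we know of no simpler proof.

We remove the second demand by never decoding a piece. The observation is that \emph{point location among the pieces tells us which piece a stored vertex came from}. Vertices of different pieces can therefore be shuffled together without being lost. The shuffle has room for a complete classical search structure for every piece, and it allows random access to these structures.

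Two ingredients come from earlier work. Partitioning by a separator of the dual graph, and searching the separator first, is taken from~\cite{bchmm}. Simulating a memory by exchanging pairs of elements whose original places can be recomputed is a technique from implicit search tables, due to Fiat et al.~\cite{fmnsss} and Fiat and Naor~\cite{fn}; see also the partner hashing of Bender, Kuszmaul and Zhou~\cite{bkz}. Lemma~\ref{lem:rows} is an elementary version of that technique, and we prove it in full. Our contribution is to use point location where those tables use sorted order or hashing, and to show that the theorem then follows directly from the classical structure.

\subsection{Our Results}

Theorem~\ref{thm:main} is the main theorem of~\cite{bchmm}, with the same deterministic worst-case query and construction times. The index has $O(n/2^{\sqrt{\lg n}})$ bits, whereas the parameters in the arXiv version of~\cite{bchmm} give $O(n\lg\lg n/\sqrt{\lg n})$. The proof uses only the three classical results in Section~\ref{sec:prelim}. All three are also used, in some form, in~\cite{bchmm}, but here no linear-time polygon triangulation is required. We then note how to plug in faster search structures and how to handle planar subdivisions.

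As in~\cite{bchmm}, the model is the word RAM with $\Theta(\lg n)$-bit words, and a geometric test on $O(1)$ points takes constant time. The index refers to a vertex by its position in the array.

\section{Preliminaries}\label{sec:prelim}

A \emph{planar triangulation} is a straight-line plane graph whose faces, including the outer one, all have three sides. Its \emph{triangles} are its closed internal faces, and its \emph{corners} are the three outer vertices. A query returns the array positions of the vertices of a triangle containing the query point, or reports that there is no such triangle.

\subsection{Graph Separators}

We use the linear-time form of a separator theorem of Lipton and Tarjan~\cite{lt}.

\begin{lemma}[Aleksandrov and Djidjev~\cite{ad}]\label{lem:sep}
Given a planar graph with $m$ vertices and an integer $k\ge1$, one can find in $O(m)$ time a set of $O(m/\sqrt{k})$ vertices whose removal leaves components of at most $k$ vertices each.
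\end{lemma}

\subsection{Triangulation and Point Location}

\begin{lemma}[{\cite[Section 6.2]{ps}}]\label{lem:complete}
A straight-line plane graph with $m$ vertices can be extended in $O(m\lg m)$ time, by adding only edges, to a triangulation of its convex hull.
\end{lemma}

\begin{lemma}[Kirkpatrick~\cite{kir}]\label{lem:kirk}
A planar triangulation with $m$ numbered vertices can be preprocessed in $O(m)$ time into a table of $O(m)$ fields, each of $O(\lg m)$ bits, with which a triangle containing a query point is found in $O(\lg m)$ steps. A step takes constant time, and reads $O(1)$ fields and the coordinates of $O(1)$ vertices specified by number.
\end{lemma}

The table lists the nodes of Kirkpatrick's hierarchy, each with three vertex numbers and $O(1)$ child pointers. Its leaves are the given triangles, and we may attach labels to them.

\section{Point Location in Planar Triangulations}\label{sec:main}

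Let $G$ be a planar triangulation with $n$ vertices. We may assume that $n$ exceeds any fixed constant. The construction has one parameter, a power of two $k$ with
\[
\lg^2 n\le k\le n^{1/(c+2)},
\]
where $c$ is the absolute constant of Lemma~\ref{lem:records}. We partition $G$ into cells, write a search structure for each cell as a list of records, and then store almost all the records in the order of the vertices.

\subsection{Partitioning the Triangulation into Cells}

Apply Lemma~\ref{lem:sep} to the dual graph of the triangles of $G$. Each removed triangle forms a \emph{cell} by itself, and each remaining component forms a cell. Thus a cell $R$ consists of $|R|\le k$ triangles, and we identify it with their union.

A \emph{wall} is an edge of $G$ that separates two cells or lies on the outer face. Let $b_R$ be the number of walls bounding $R$, so that $3\le b_R\le 3k$. Every wall is an outer edge or a side of a removed triangle, and it bounds at most two cells. Hence
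\begin{equation}\label{eq:walls}
\sum_R b_R=O(n/\sqrt{k}),
\end{equation}
and this also bounds the number of cells.

A vertex is \emph{interior} if it is not an endpoint of a wall. When we turn around a vertex of $R$, we stay in $R$ until we meet a wall of $R$. So an interior vertex of $R$ belongs to no other cell, and every other vertex of $R$ is an endpoint of a wall of $R$.

For a nonempty set $\F$ of cells, let $T(\F)$ be the triangulation obtained by applying Lemma~\ref{lem:complete} to the walls of these cells together with the three outer edges of $G$. Since the walls are edges of $T(\F)$, each of its triangles either lies in a cell of $\F$ or is interior-disjoint from all of them. A graph search starting at the walls labels the triangles accordingly in linear time.

\begin{lemma}\label{lem:locator}
Let $b=\sum_{R\in\F}b_R$. In $O(b\lg b)$ time we can build a \emph{locator} for $\F$, of $O(b)$ words, with the following property. Given a point in some cell of $\F$, it reports in $O(\lg b)$ time a wall containing the point or, if there is none, the cell containing it.
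\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:kirk} to $T(\F)$, storing the array position of each of its vertices. If the point lies on a wall, then it is a vertex of the triangle found, or that wall is a side of this triangle. We handle this case by marking the walls and storing one incident wall with each endpoint. Otherwise the point lies in the interior of its cell, so the triangle found is labelled with that cell.
\end{proof}

\subsection{The Records of a Cell}

Let $\sigma=k^c$. A \emph{record} is a triple $(u,v,\tau)$, where $u$ and $v$ are vertices of $G$ and the \emph{tag} $\tau$ is an integer with $0\le\tau<\sigma$.

\begin{lemma}\label{lem:records}
For a suitable absolute constant $c$, each cell $R$ can be converted in $O(|R|+b_R\lg b_R)$ time into a list of records such that:
\begin{enumerate}
\item[(a)] given a point of $R$ on no wall, a triangle of $G$ containing it can be found with $O(\lg k)$ operations and $O(\lg k)$ requests for a record by its number in the list;
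\item[(b)] the list begins with $h_R\le k$ \emph{hidden} records, whose $2h_R$ vertices are distinct interior vertices of $R$, and it has only $O(b_R)$ further records.
\end{enumerate}
\end{lemma}

\begin{proof}
In $T(\{R\})$, replace the triangles that lie in $R$ by the triangles of $G$ that make up $R$. The result is a planar triangulation $G_R$ on the vertices of $R$ and the corners of $G$. List these $O(|R|)$ vertices as $x_1,\dots,x_{2\ell}$, with the interior ones first, repeating a corner if necessary to make the length even.

Lemma~\ref{lem:kirk}, applied to $G_R$ with this numbering, gives a table of $O(\ell)$ fields of $O(\lg k)$ bits. After padding, we can cut it into $\ell$ blocks $\tau_1,\dots,\tau_\ell$, each having a fixed number of fields and $c\lg k$ bits in all. The $j$th record is $(x_{2j-1},x_{2j},\tau_j)$.

Any field or vertex of $G_R$ is obtained by requesting one record. A point of $R$ on no wall lies only in triangles of $G_R$ that belong to $R$. This proves (a).

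Call a record hidden if both of its vertices are interior. Each interior vertex is on at least three triangles of $R$, so $h_R\le|R|\le k$. Every other record contains a corner or an endpoint of a wall of $R$, so there are $O(b_R)$ of them. This proves (b).
\end{proof}

\subsection{Encoding Tags by Permuting Vertices}

The next lemma is the heart of the construction. It stores a permutation in one row of points and the inverse permutation in another, so that each row tells us where to look in the other.

\begin{lemma}\label{lem:rows}
Let $(u_i,v_i,\tau_i)$, for $1\le i\le m$, be records with $2m$ distinct vertices. Call $i$ the \emph{owner} of $u_i$ and $v_i$. In $O(m+\sigma)$ time we can arrange these vertices in two rows $U[1..m]$ and $V[1..m]$ and compute $\sigma$ counters with the following property. Given $i$, we can recover $\tau_i$ and the positions of $u_i$ and $v_i$ in $O(\lg\sigma)$ time, plus the time to determine the owners of $U[i]$ and $V[i]$.
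\end{lemma}

\begin{proof}
Sort the records by tag using counting sort, and let $\pi(i)$ be the rank of record $i$. For $0\le t<\sigma$, let the counter $C[t]$ be the number of records with tag at most $t$. Set
\[
U[i]=u_{\pi^{-1}(i)},\qquad V[i]=v_{\pi(i)}\qquad(1\le i\le m).
\]
The owners of $U[i]$ and $V[i]$ are $\pi^{-1}(i)$ and $\pi(i)$. Knowing them, we have
\[
u_i=U[\pi(i)],\qquad v_i=V[\pi^{-1}(i)],\qquad \tau_i=\min\{t: C[t]\ge\pi(i)\},
\]
and the minimum is found by binary search.
\end{proof}

For example, the tags $(1,0,1,0)$ give $\pi=(3,1,4,2)$, $U=(u_2,u_4,u_1,u_3)$, $V=(v_3,v_1,v_4,v_2)$ and $C=(2,4)$. For $i=1$, the entries $V[1]=v_3$ and $U[1]=u_2$ reveal that $u_1=U[3]$, that $v_1=V[2]$, and that $\tau_1=1$.

\subsection{Answering Point Location Queries}

Number the cells in order of non-increasing $h_R$, and cut this sequence into \emph{batches} of $g=k\sigma$ consecutive cells. Only the last batch may be shorter. For each batch and each $j\le k$, the cells that have a $j$th hidden record form a prefix of the batch. If this prefix is nonempty, apply Lemma~\ref{lem:rows} to those records, one from each cell. The owner of a vertex is then the rank of its cell within the batch.

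The array of coordinates consists of all the resulting rows, followed by the vertices that are in no hidden record. Since an interior vertex belongs to just one cell, every vertex of $G$ appears exactly once. The index consists of:
\begin{enumerate}
\item a locator for the set of all cells and, for each wall, the vertices of one triangle of $G$ incident to it;
\item a locator for each batch;
\item for each pair of rows, their starting positions and their $\sigma$ counters;
\item for each cell $R$, the number $h_R$ and the records that are not hidden.
\end{enumerate}
All vertices in the index are given by their final array positions. In particular, the locators can be used without reading any record. We also keep $O(1)$ pointers to these items per cell, per batch and per pair of rows.

\begin{lemma}\label{lem:query}
The index occupies $O(n/\sqrt{k})$ words and answers a query in $O(\lg n+\lg^2k)$ time.
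\end{lemma}

\begin{proof}
Items 1, 2 and 4 take $O(\sum_R b_R)=O(n/\sqrt{k})$ words by~\eqref{eq:walls}. A batch has at most $k$ pairs of rows, so item 3 takes $O(k\sigma)=O(g)$ words per batch. This is $O(1)$ words per cell, plus $O(g)$ for the last batch, and $g=k^{c+1}\le n/k$. The space bound follows.

Next we show that the $j$th record of any cell $R$ can be read in $O(\lg k)$ time. If $j>h_R$, the record is in item 4. Otherwise we apply Lemma~\ref{lem:rows} to the $j$th pair of rows of the batch of $R$. This requires the owners of two stored points. Each of them is an interior vertex of a cell of the batch, so we find its owner by giving it, as a query point, to the locator of the batch. The batch has at most $3kg=3k^{c+2}$ walls, so this takes $O(\lg k)$ time. So does the search among the $\sigma=k^c$ counters.

Now let $q$ be a query point. We first test whether $q$ lies in the outer triangle. If it does, the locator of item 1 returns a wall or a cell in $O(\lg n)$ time. For a wall, we report the triangle stored with it. For a cell, we run the search of Lemma~\ref{lem:records}(a), which reads $O(\lg k)$ records in $O(\lg k)$ time each.
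\end{proof}

\begin{lemma}\label{lem:build}
The array and the index can be constructed in $O(n)$ time.
\end{lemma}

\begin{proof}
Finding the cells takes $O(n)$ time. By Lemmas~\ref{lem:locator} and~\ref{lem:records}, all the records and locators take $O(n+\sum_R b_R\lg n)$ time. This is $O(n)$ by~\eqref{eq:walls}, since $\sqrt{k}\ge\lg n$. We order the cells by counting sort. The rows take constant time per hidden record and per counter, which is $O(n)$ in all. The rows fix the array, after which we enter the positions of the vertices in the index.
\end{proof}

It remains to choose $k$.

\begin{theorem}\label{thm:main}
Every planar triangulation with $n$ vertices has a succinct geometric index of $O(n/2^{\sqrt{\lg n}})=o(n)$ bits that answers point location queries in $O(\lg n)$ time. The order of the vertices and the index can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
Take $k=2^{4\lceil\sqrt{\lg n}\rceil}$, which is in the permitted range for large $n$, and apply Lemmas~\ref{lem:query} and~\ref{lem:build}. We have $\lg^2k=O(\lg n)$, and the index has $O(n\lg n/4^{\sqrt{\lg n}})=O(n/2^{\sqrt{\lg n}})$ bits.
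\end{proof}

With a smaller $k$, almost all the query time is spent in a single locator, which we are free to replace.

\begin{corollary}\label{cor:variant}
Suppose that triangulations with $m$ vertices have a point location structure of $O(m)$ words, built in $O(m\lg m)$ time, whose queries cost at most $Q(m)$, where $Q$ is non-decreasing. Then there is a succinct geometric index of $O(n/\lg n)$ bits, built in $O(n)$ time, whose queries cost $Q(n)+O((\lg\lg n)^2)$.
\end{corollary}

\begin{proof}
Take $k=\Theta(\lg^4n)$, and use the given structure in place of Kirkpatrick's in item 1.
\end{proof}

The variants in~\cite{bchmm} for few point-line comparisons and for integer coordinates correspond to using the structures of Seidel and Adamy~\cite{sa} and of Chan and P\u{a}tra\c{s}cu~\cite{cp} here.

\section{Point Location in Planar Subdivisions}

The tags can carry extra information about each triangle, so the extension to subdivisions is short. As in~\cite{bchmm}, the internal faces and the outer boundary are simple polygons, and a query returns the number of a face, in a numbering chosen during preprocessing. The outer face has number $0$.

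\begin{corollary}
The bounds of Theorem~\ref{thm:main} also hold for such subdivisions, if we store in addition the three corners of an enclosing triangle.
\end{corollary}

\begin{proof}
Choose an enclosing triangle with one corner above and one below all the vertices. Joining these two corners to a highest and a lowest vertex cuts the surrounding ring into two simple polygons. Triangulate these polygons and all internal faces in $O(n)$ time by Chazelle's algorithm~\cite{chaz}, which triangulates a simple polygon in linear time. Then proceed as in Section~\ref{sec:main}. The three corners lie in no row, so they can be stored separately.

Call an internal face \emph{private} to a cell $R$ if all its triangles lie in $R$. Number the private faces of each cell consecutively, and the remaining internal faces afterwards. An internal face with triangles both in and outside $R$ has a wall of $R$ among its diagonals, so there are at most $b_R$ such faces. The index stores their numbers in a list for $R$, together with the first number in the private range of $R$. Each triangle of $R$ can now name its face with $O(\lg k)$ bits, as the outer face, an entry of this list, or an offset in the private range. We attach this name to its leaf in the proof of Lemma~\ref{lem:records}, which only increases $c$. Finally, each wall stores the number of a face containing it.
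\end{proof}

\section{Conclusion}

A succinct index for point location needs only one partition, because the structures that locate a query point among the cells can also read the permutation of the vertices. The constants are large, and we make no claim about practicality. We have not treated the distribution-sensitive, ray shooting or fully implicit structures of~\cite{bchmm}.

Taking $k=n^{\Theta(1)}$ in Lemma~\ref{lem:query} gives an index of $n^{1-\Omega(1)}$ bits with $O(\lg^2n)$ query time. We leave open whether an index of that size can answer queries in $O(\lg n)$ time.

\begin{thebibliography}{99}

\bibitem{ad} L.~Aleksandrov and H.~Djidjev. Linear algorithms for partitioning embedded graphs of bounded genus. \emph{SIAM J. Discrete Math.}, 9(1):129--150, 1996.

\bibitem{bkz} M.~A. Bender, W.~Kuszmaul and R.~Zhou. Optimal non-oblivious open addressing. arXiv:2503.13628, 2025.

\bibitem{bchmm} P.~Bose, E.~Y. Chen, M.~He, A.~Maheshwari and P.~Morin. Succinct geometric indexes supporting point location queries. \emph{ACM Trans. Algorithms}, 8(2), 2012. Earlier version: arXiv:0805.4147, 2008.

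\bibitem{cc} T.~M. Chan and E.~Y. Chen. In-place 2-d nearest neighbor search. In \emph{Proc. 19th ACM-SIAM Symposium on Discrete Algorithms}, 2008.

\bibitem{cp} T.~M. Chan and M.~P\u{a}tra\c{s}cu. Transdichotomous results in computational geometry, I: Point location in sublogarithmic time. \emph{SIAM J. Comput.}, 39(2):703--729, 2009.

\bibitem{chaz} B.~Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem{ds} M.~Denny and C.~Sohler. Encoding a triangulation as a permutation of its point set. In \emph{Proc. 9th Canadian Conference on Computational Geometry}, 1997.

\bibitem{dil} C.~Dillabaugh. \emph{External Memory Algorithms for Path Traversal in Graphs}, Section 4.6. PhD thesis, Carleton University, 2013. arXiv:1308.4469.

\bibitem{egs} H.~Edelsbrunner, L.~J. Guibas and J.~Stolfi. Optimal point location in a monotone subdivision. \emph{SIAM J. Comput.}, 15(2):317--340, 1986.

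\bibitem{fmnsss} A.~Fiat, J.~I. Munro, M.~Naor, A.~A. Sch\"affer, J.~P. Schmidt and A.~Siegel. An implicit data structure for searching a multikey table in logarithmic time. \emph{J. Comput. Syst. Sci.}, 43(3):406--424, 1991.

\bibitem{fn} A.~Fiat and M.~Naor. Implicit $O(1)$ probe search. \emph{SIAM J. Comput.}, 22(1):1--10, 1993.

\bibitem{gor} M.~T. Goodrich, M.~Orletsky and K.~Ramaiyer. Methods for achieving fast query times in point location data structures. In \emph{Proc. 8th ACM-SIAM Symposium on Discrete Algorithms}, 1997.

\bibitem{kir} D.~Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.}, 12(1):28--35, 1983.

\bibitem{lt} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9(3):615--627, 1980.

\bibitem{munro} J.~I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2 n)$ time. \emph{J. Comput. Syst. Sci.}, 33(1):66--74, 1986.

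\bibitem{ps} F.~P. Preparata and M.~I. Shamos. \emph{Computational Geometry: An Introduction}. Springer, 1985.

\bibitem{st} N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Commun. ACM}, 29(7):669--679, 1986.

\bibitem{sa} R.~Seidel and U.~Adamy. On the exact worst case query complexity of planar point location. \emph{J. Algorithms}, 37(1):189--217, 2000.

\end{thebibliography}

\end{document}
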